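\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Coin}{\texttt{Coin}}
\newcommand{\Est}{\texttt{Estimate}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}

\title{Edge estimation with independent set queries by random splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Levi and Waingarten proved that $\min(\sqrt m,n/\sqrt m)$ independent set
queries are sufficient and necessary, up to a factor of $\poly(\log n,1/\eps)$,
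for a $(1+\eps)$-approximation of the number $m$ of edges of an $n$-vertex graph.
We give short, self-contained proofs of both bounds. Our algorithm neither lists
edges nor estimates degrees. It splits non-independent sets at random and records
whether one of them survives to a prescribed depth. Our lower bound is a direct
reduction from unstructured search. For constant accuracy and constant error
probability, the two bounds we obtain match up to a constant factor.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

We consider the task of approximating the number $m$ of edges of a simple
undirected graph $G=([n],E)$ that is accessible only through an oracle.
Feige~\cite{F06} and Goldreich and Ron~\cite{GR08} studied it for degree and
neighbor queries. Beame, Har-Peled, Ramamoorthy, Rashtchian and
Sinha~\cite{BHRRS18} turned to \emph{independent set queries}, which ask whether
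a chosen set of vertices spans an edge, and obtained a $(1+\eps)$-approximation
with $\min(\sqrt m,n^2/m)\cdot\poly(\log n,1/\eps)$ of them. Chen, Levi and
Waingarten~\cite{CLW20} then showed that the complexity in this model is
\[
R=R(n,m):=\min\big(\sqrt m,\;n/\sqrt m\big)
\]
up to a factor of $\poly(\log n,1/\eps)$. Their algorithm sorts vertices into
degree buckets, simulates an oracle for these buckets, and calls the algorithm
of~\cite{BHRRS18} for sparse graphs. Their lower bound analyzes two random
bipartite graphs under an augmented oracle.

Later work offers a shorter route to the upper bound: sample a set of vertices,
list all the edges it spans, and average the counts. Dell, Lapinskas and
Meeks~\cite{DLM24} use sampling and exact counting for hypergraphs, and for graphs
they recover the worst-case bound $\widetilde\Theta(\sqrt n)$. Adar, Hotam and
Levi~\cite{AHL26} analyze this estimator in a model that also has local queries.
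Their variance bound, with the maximum degree as the degree threshold, shows that
$O(R/\eps^2)$ samples suffice once $m$ is known up to a constant factor. This is
the simplest earlier approach that we know of, and it needs two more ingredients.
One is an algorithm that lists the edges of an induced subgraph with $O(\log n)$
queries per edge~\cite{AC08,BHRRS18}. The other is a careful search for the scale
of $m$, since a wrong guess can cost much more than the right one. For lower
bounds, \cite{AHL26} hide a clique and a disjoint biclique by a random
permutation, and Adar and Levi~\cite{AL26} prove an $\Omega(R)$ bound for the
related problem of sampling an edge with independent set queries.

\subsection{Our results}

We reprove both theorems of~\cite{CLW20}. The proofs use no result about
independent set queries from the literature. They rely only on the inequalities
of Markov and Chebyshev and on the first two terms of inclusion--exclusion.

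\begin{theorem}[Upper bound]\label{thm:upper}
There is a randomized algorithm that is given $\eps,\delta\in(0,1)$, the number
$n$, and the independent set oracle of a graph $G=([n],E)$ with an unknown number
$m\ge1$ of edges, and that has the following guarantee. With probability at least
$1-\delta$, it stops after $O\big(R\log n/(\eps^3\delta^2)\big)$ queries and
returns a number $\widetilde m$ with $|\widetilde m-m|\le\eps m$.
\end{theorem}

Setting $\delta=1/\log n$ gives $O(R\,\eps^{-3}\log^3n)$ queries with probability
$1-o(1)$, which is Theorem~1 of~\cite{CLW20}. The next statement implies their
Theorem~2, where the bound is $R/\polylog(n)$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $1\le m\le\binom n2$. Suppose that a randomized algorithm distinguishes graphs
on $[n]$ with at most $m/2$ edges from those with at least $m$ edges with
probability at least $2/3$, and that it makes at most $q$ independent set queries
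in expectation on every input. Then $q\ge R(n,m)/30$.
\end{theorem}

A short additional argument, which the two theorems above do not need, removes
the last logarithm. We are not aware of an earlier upper bound that is tight up
to a constant factor for fixed $\eps$ and $\delta$.

\begin{theorem}\label{thm:nolog}
Theorem~\ref{thm:upper} also holds with $O\big(R/(\eps^3\delta^2)\big)$ queries.
\end{theorem}

\subsection{Overview of techniques}

\subsubsection{Lower bound}

Fix a clique on about $\sqrt m$ vertices, and let the algorithm know it. In the
denser instance, about $\max(1,m/n)$ random vertices \emph{of the clique} are
joined to every other vertex. A query with two clique vertices is never
independent, and a query with none is always independent. So a query tests at
most one clique vertex, and the algorithm is left to search for one of
$\max(1,m/n)$ marked items among $\sqrt m$. This takes $\Omega(R)$ queries.

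Hiding a few vertices of very large degree is the idea of~\cite{CLW20}, and
masking large queries by a clique is as in~\cite{AHL26}. Montanaro and
Shao~\cite{MS20} use known cliques to limit each query to one hidden bit, in a
lower bound for learning a graph. Our step is to place the hidden vertices inside
a known clique. The sparser instance is then a single fixed graph, so we never
have to track what an adaptive algorithm has learned about it.

\subsubsection{Upper bound}

Color the vertices at random with $k$ colors, where $k$ is somewhat larger than
$m$. The edges are monochromatic pairwise independently, so the coloring is
improper with probability close to $m/k$. Thus one bit per coloring is enough to
estimate $m$.

Querying every color class would cost $k$ queries. We instead reveal the colors
one bit at a time, and we discard a class as soon as it is independent. After $i$
bits there are $2^i$ classes and $m/2^i$ monochromatic edges in expectation. The
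expected number of surviving classes is therefore at most $\min(2^i,m/2^i)$, and
these numbers sum to $O(\sqrt m)$, however large $k$ is.

When $m>n$, we first keep each vertex with probability $\rho\approx n/m$. The cost
drops to $O(\rho\sqrt m)=O(n/\sqrt m)$. Edges with a common endpoint become
correlated, but this is harmless because degrees are less than $n$. Finally, the
cost bound holds for every overestimate of $m$. So we can start from the guess
$n^2$ and keep halving it.

Several ingredients are familiar. Random colorings are used to sparsify graphs
in~\cite{PT12,BHRRS18}. Estimating a size from the probability that a random
sample is nonempty is a standard device~\cite{S85,BJKST02}. Random splitting is
the tree algorithm for resolving collisions on a shared channel~\cite{C79}, and
the halving of guesses follows~\cite{CLW20}. What we add is the observation that
splitting tests a random coloring at square-root cost, which makes it unnecessary
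to list edges.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, take logarithms in base $2$, and denote by $|w|$ the
length of a binary string $w$. Note that $R\ge1$, since $1\le m\le n^2$.

\begin{definition}[Independent set oracle]
A set $S\subseteq[n]$ is \emph{independent} in $G=([n],E)$ if no edge has both
endpoints in $S$. The \emph{independent set oracle} of $G$ receives a set $S$ and
reports whether it is independent.
\end{definition}

We use the union bound and its companion from inclusion--exclusion. For any
finite family of events $(A_e)$,
\begin{equation}\label{eq:bonf}
\sum_e\Pr[A_e]-\sum_{\{e,f\}:\,e\ne f}\Pr[A_e\cap A_f]
\;\le\;\Pr\Big[\bigcup_eA_e\Big]\;\le\;\sum_e\Pr[A_e].
\end{equation}

\section{Upper bound}

In this section we prove Theorem~\ref{thm:upper}. We may assume that $n$ is a
power of two, since adding fewer than $n$ isolated vertices at most doubles $R$.
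Let $\eta$ be the power of two in $(\eps/48,\eps/24]$. A \emph{guess} is a number
$M\in\{n^2,n^2/2,n^2/4,\dots,1\}$.

\subsection{Reduction to a biased coin}

All queries are made by a subroutine that returns a single bit.

\begin{lemma}[A coin with advice]\label{lem:coin}
For every guess $M\ge m$, the subroutine $\Coin(M)$ of Figure~\ref{fig:coin} makes
at most $9R$ queries in expectation, and it returns $1$ with a probability $p_M$
that satisfies
\[
(1-2\eta)\,\frac{\eta m}{M}\;\le\;p_M\;\le\;\frac{\eta m}{M}.
\]
\end{lemma}

We first derive the theorem from this lemma, using the algorithm in
Figure~\ref{fig:est}.

\begin{figure}[ht]
\begin{framed}
\noindent Algorithm $\Est(\eps,\delta,n,G)$

\smallskip
\noindent\textbf{Input:} $\eps,\delta\in(0,1)$, the number $n$, and the
independent set oracle of $G$.\\
\textbf{Output:} An estimate of $m$.
\begin{enumerate}
\item Let $t=\lceil4/(\eta^3\delta)\rceil$.
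\item For $M=n^2,n^2/2,\dots,1$:
  \begin{enumerate}
  \item Run $\Coin(M)$ independently $t$ times, and let $\hat p_M$ be the fraction
        of $1$'s.
  \item Let $\hat m_M=M\hat p_M/\eta$. If $\hat m_M\ge M/4$, \textbf{return}
        $\hat m_M$.
  \end{enumerate}
\item \textbf{Return} $0$.
\end{enumerate}
\end{framed}
\vspace{-0.4cm}
\caption{The algorithm $\Est$.}\label{fig:est}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemma~\ref{lem:coin}]
For the analysis, imagine that step 2(a) is carried out for every guess $M\ge m$,
even if the algorithm has already returned. For each such guess, Chebyshev's
inequality gives
\[
\Pr\big[\,|\hat p_M-p_M|>\eta^2\,\big]\le\frac{p_M}{t\eta^4}
\le\frac\delta4\cdot\frac mM .
\]
The ratios $m/M$ sum to at most $2$. Hence, with probability at least
$1-\delta/2$, every guess $M\ge m$ has $|\hat p_M-p_M|\le\eta^2$, and therefore
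\begin{equation}\label{eq:good}
|\hat m_M-m|\le\eta M+2\eta m\le3\eta M\le\eps M/8 .
\end{equation}

Assume that this happens. The smallest guess $M\ge m$ satisfies $m>M/2$, so it has
$\hat m_M>M/2-M/8>M/4$. The algorithm thus returns at some guess $M\ge m$. For that
guess, $M/4\le\hat m_M\le m+M/8$, so $M\le8m$. By~\eqref{eq:good}, the error is at
most $\eps m$.

There are at most $2\log n+1$ guesses $M\ge m$, and together they use at most
$9Rt(2\log n+1)$ queries in expectation. By Markov's inequality, they exceed
$2/\delta$ times this number with probability at most $\delta/2$. Since
$t=O(1/(\eps^3\delta))$, the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coin}}\label{sec:coin}

The subroutine is given in Figure~\ref{fig:coin}. Its depth $d$ is a positive
integer, because $\rho^2M=\min(M,n^2/M)\ge1$ and $1/\eta>1$ are powers of two.

\begin{figure}[ht]
\begin{framed}
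\noindent Subroutine $\Coin(M)$

\smallskip
\noindent\textbf{Input:} A guess $M$ and the independent set oracle of $G$.\\
\textbf{Output:} A bit.
\begin{enumerate}
\item Let $\rho=\min(1,n/M)$, and define $d$ by $2^d=\rho^2M/\eta$.
\item Put each vertex into $\bS$ with probability $\rho$, and give each vertex a
      uniformly random color in $\{0,1\}^d$, all independently. For a binary
      string $w$, let $\bS_w$ be the set of vertices of $\bS$ whose color begins
      with $w$.
\item Query $\bS$, which is $\bS_w$ for the empty string $w$. Whenever a queried
      set $\bS_w$ with $|w|<d$ is not independent, query $\bS_{w0}$ and $\bS_{w1}$.
\item \textbf{Return} $1$ if some queried set $\bS_w$ with $|w|=d$ is not
      independent, and $0$ otherwise.
\end{enumerate}
\end{framed}
\vspace{-0.4cm}
\caption{The subroutine $\Coin$.}\label{fig:coin}
\end{figure}

\paragraph{The number of queries.}
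Let $x=\rho\sqrt m$. For $|w|=i$, the set $\bS_w$ contains each vertex
independently with probability $\rho/2^i$. By a union bound over the edges, it
fails to be independent with probability at most $\min(1,x^2/4^i)$. There are
$2^i$ strings of length $i$, and each non-independent set causes at most two
further queries. So the expected number of queries is at most
\begin{equation}\label{eq:cost}
1+2\sum_{i\ge0}\min\big(2^i,\;x^2/2^i\big)\;\le\;1+8x\;=\;1+8\rho\sqrt m .
\end{equation}
Indeed, the terms with $2^i\le x$ and the terms with $2^i>x$ form two geometric
series, each with sum at most $2x$. Since $M\ge m$, we have $\rho\le\min(1,n/m)$,
so $x\le R$ and $1+8x\le9R$.

\paragraph{The probability of returning $1$.}
For an edge $e$, let $A_e$ be the event that both endpoints of $e$ lie in $\bS$ and
have the same color. A superset of a non-independent set is not independent, so
step 3 reaches every non-independent $\bS_w$. Hence the subroutine returns $1$ if
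and only if some $A_e$ occurs. For distinct edges $e$ and $f$,
\[
\Pr[A_e]=\frac{\rho^2}{2^d}=\frac\eta M,
\qquad
\Pr[A_e\cap A_f]=
\begin{cases}
\rho^4/4^d=(\eta/M)^2&\text{if $e$ and $f$ are disjoint,}\\[2pt]
\rho^3/4^d=(\eta/M)^2/\rho&\text{if they share a vertex.}
\end{cases}
\]
The maximum degree $\Delta$ of $G$ satisfies $\Delta\le\min(n,M)=\rho M$. There are
at most $m^2/2$ unordered pairs of disjoint edges. Each edge meets at most
$2\Delta$ others, so at most $m\Delta$ unordered pairs share a vertex. Therefore
\[
\sum_{\{e,f\}:\,e\ne f}\Pr[A_e\cap A_f]
\le\Big(\frac\eta M\Big)^2\Big(\frac{m^2}2+\frac{m\Delta}\rho\Big)
\le\Big(\frac\eta M\Big)^2\cdot2mM
=2\eta\cdot\frac{\eta m}M .
\]
Both bounds on $p_M$ now follow from~\eqref{eq:bonf}. This proves
Lemma~\ref{lem:coin}, and with it Theorem~\ref{thm:upper}.\qed

\subsection{Proof of Theorem~\ref{thm:nolog}}

We use two versions of the algorithm. The first is $\Est$ itself.
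By~\eqref{eq:cost} and $\rho\le n/M$, the expected number of queries spent on all
guesses $M\ge m$ is at most
\[
t\sum_{M\ge m}\Big(1+\frac{8n\sqrt m}M\Big)
\le t\Big(1+\log\frac{n^2}m+\frac{16n}{\sqrt m}\Big)\le\frac{19\,tn}{\sqrt m}.
\]

The second version takes $\rho=1$ and $2^d=M/\eta$ for every guess. The bounds on
$p_M$ remain valid for $M\ge m$, since their proof used only $\rho^2/2^d=\eta/M$ and
$\Delta\le\rho M$. Now all guesses can share their queries. Draw $t$ independent
colorings with $\log(n^2/\eta)$ bits per vertex, and run step 3 of $\Coin$ once on
each. By~\eqref{eq:cost}, this takes at most $9t\sqrt m$ queries in expectation.
For the guess $M$, read one bit from each coloring: whether some $\bS_w$ with
$|w|=\log(M/\eta)$ is not independent. For a fixed $M$ these $t$ bits are
independent and have the required distribution. The proof of
Theorem~\ref{thm:upper} did not use independence between different guesses, so it
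still applies.

As in that proof, each version returns an accurate estimate within $2/\delta$ times
the expectation bound just given, except with probability $\delta$. Run both with
$\delta/2$ in place of $\delta$, alternate their queries, and return the first
answer. With probability at least $1-\delta$, this answer is accurate and arrives
after $O(tR/\delta)=O(R/(\eps^3\delta^2))$ queries.\qed

\section{Lower bound}

In this section we prove Theorem~\ref{thm:lower}. Since $1\le m\le\binom n2$, we
have $n\ge2$. Set
\[
k=\lfloor\sqrt m\rfloor\ge\frac{\sqrt m}2
\qquad\text{and}\qquad
h=\Big\lceil\frac{2m}{n-1}\Big\rceil\le1+\frac{4m}n\le5\max\Big(1,\frac mn\Big).
\]
Then $k/h\ge R/10$, so it suffices to show that $q\ge k/(3h)$. To tell the empty
graph from the complete graph, the algorithm must make a first query with
probability at least $1/3$. Thus $q\ge1/3$, which settles the case $h>k$. From now
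on we assume $h\le k$.

\subsection{Distributions}

For $H\subseteq[k]$, let $G_H$ be the graph on $[n]$ whose edges are all pairs
inside $[k]$ and all pairs that meet $H$. We use the following two distributions.
\begin{itemize}
\item $\Dyes$ always gives $G_\emptyset$. This graph has $\binom k2\le m/2$ edges.
\item $\Dno$ gives $G_\bH$, where $\bH$ is a uniformly random $h$-element subset of
      $[k]$. This graph has $h$ vertices of degree $n-1$, and so at least
      $h(n-1)/2\ge m$ edges.
\end{itemize}

\begin{lemma}\label{lem:query}
For every fixed $S\subseteq[n]$, the oracles of $G_\emptyset$ and $G_\bH$ disagree
on $S$ with probability at most $h/k$.
\end{lemma}

\begin{proof}
If $|S\cap[k]|\ge2$, then $S$ is independent in neither graph. Otherwise $S$ meets
$\bH$ with probability at most $h/k$. When it does not meet $\bH$, it induces the
same subgraph in both graphs.
\end{proof}

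\subsection{Proof of Theorem~\ref{thm:lower}}

Fix the random bits of the algorithm, and let $S_1,\dots,S_\ell$ be its queries on
$G_\emptyset$. These sets do not depend on $\bH$. If $G_\bH$ gives the same answers
to all of them, then the run on $G_\bH$ is identical to the run on $G_\emptyset$.
By Lemma~\ref{lem:query} and a union bound, the two runs differ with probability at
most $\ell h/k$. Averaging over the random bits, they differ with probability at
most $qh/k$.

On the other hand, the algorithm reports ``at least $m$ edges'' with probability at
most $1/3$ on $G_\emptyset$, and with probability at least $2/3$ on $G_\bH$. Hence
$qh/k\ge1/3$, and $q\ge k/(3h)\ge R/30$.\qed

\begin{thebibliography}{BHRRS18}

\bibitem[AC08]{AC08}
D.~Angluin and J.~Chen.
Learning a hidden graph using $O(\log n)$ queries per edge.
\emph{Journal of Computer and System Sciences}, 74(4), 2008.

\bibitem[AHL26]{AHL26}
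T.~Adar, Y.~Hotam, and A.~Levi.
When local and non-local meet: Quadratic improvement for edge estimation with
independent set queries. arXiv:2601.21457, 2026.

\bibitem[AL26]{AL26}
T.~Adar and A.~Levi.
Almost-uniform edge sampling: Leveraging independent-set and local graph queries.
arXiv:2603.14306, 2026.

\bibitem[BHRRS18]{BHRRS18}
P.~Beame, S.~Har-Peled, S.~Natarajan Ramamoorthy, C.~Rashtchian, and M.~Sinha.
Edge estimation with independent set oracles.
In \emph{ITCS}, 2018. arXiv:1711.07567.

\bibitem[BJKST02]{BJKST02}
Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar, D.~Sivakumar, and L.~Trevisan.
Counting distinct elements in a data stream. In \emph{RANDOM}, 2002.

\bibitem[C79]{C79}
J.~Capetanakis.
Tree algorithms for packet broadcast channels.
\emph{IEEE Transactions on Information Theory}, 25(5), 1979.

\bibitem[CLW20]{CLW20}
X.~Chen, A.~Levi, and E.~Waingarten.
Nearly optimal edge estimation with independent set queries.
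In \emph{SODA}, 2020. arXiv:1907.04381.

\bibitem[DLM24]{DLM24}
H.~Dell, J.~Lapinskas, and K.~Meeks.
Nearly optimal independence oracle algorithms for edge estimation in hypergraphs.
In \emph{ICALP}, 2024. arXiv:2211.03874.

\bibitem[F06]{F06}
U.~Feige.
On sums of independent random variables with unbounded variance and estimating the
average degree in a graph. \emph{SIAM Journal on Computing}, 35(4), 2006.

\bibitem[GR08]{GR08}
O.~Goldreich and D.~Ron.
Approximating average parameters of graphs.
\emph{Random Structures \& Algorithms}, 32(4), 2008.

\bibitem[MS20]{MS20}
A.~Montanaro and C.~Shao.
Quantum algorithms for learning a hidden graph and beyond.
arXiv:2011.08611, 2020.

\bibitem[PT12]{PT12}
R.~Pagh and C.~E.~Tsourakakis.
Colorful triangle counting and a MapReduce implementation.
\emph{Information Processing Letters}, 112(7), 2012.

\bibitem[S85]{S85}
L.~Stockmeyer.
On approximation algorithms for \#P.
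\emph{SIAM Journal on Computing}, 14(4), 1985.

\end{thebibliography}
\end{document}
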